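# The Schrödinger–holomorphic isomorphism for non-Gaussian vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oeckl proved that the Schrödinger representation of a Gaussian vacuum is isomorphic to the holomorphic representation of a suitable complex structure. We remove the Gaussian hypothesis: every Schrödinger representation with countably many degrees of freedom is isomorphic to a full space of square-integrable holomorphic functions on phase space. For a prescribed complex structure we give a necessary and sufficient condition for such an isomorphism, and prove uniqueness. We verify the condition for the infinite single-well φ⁴ chain at all couplings and for weakly coupled lattices in every dimension. Finally, we construct a vacuum for which no bounded complex structure works.

## 1. Previous results

Oeckl [O, Prop. 3.5, Thms. 3.6 and 4.5] assigns a complex structure $J$ to each admissible Gaussian vacuum. He constructs a unitary map from the Schrödinger space onto the $J$-holomorphic space that intertwines the linear, or affine, observables. This is a form of the Segal–Bargmann transform [Ba, BSZ].

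Other versions allow different Gaussians in the measure and in the kernel. These include the two-parameter transform of Driver–Hall [DH] and, in finite dimensions, the complex-time transform of Driver–Hall–Kemp [DHK]; see also [FOS]. Alonso et al. [ABCM] develop Oeckl's isomorphism on Cauchy hypersurfaces.

On linear phase spaces, all these results concern Fock representations. Transforms for other measures, such as the Poisson transform of [AKK], are built from orthogonal polynomials rather than from the canonical fields and momenta.

A general Schrödinger representation is given by an arbitrary quasi-invariant measure and a phase cocycle [Ar, HM]. Interacting systems in infinite volume need this generality. To my knowledge, the isomorphism was not known for this class, nor was a criterion for its existence or an obstruction to it. Theorems 1, 2, 3(b), 3(c) and 4 below are new. Theorem 3(a) shows how the Gaussian theory is recovered.

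## 2. Definitions and results

Hilbert spaces are separable, and inner products are linear in the second variable. Let $X=\mathbb C^{\mathbb N}$, let $V\subset X$ be the finitely supported sequences, and put $u\cdot z=\sum u_kz_k$.

A *representation* is a family of unitaries $D(u)$, $u\in V$, on a space $\mathcal H$. It is required to be strongly continuous on each $\mathbb C^n$ and to satisfy
$$D(u)D(v)=e^{i\operatorname{Im}(u\cdot\bar v)}D(u+v).$$
We write $D(u)=\exp\sum_k(u_ka_k^*-\bar u_ka_k)$.

**Complex structures.** Given canonical pairs $(x_k,p_k)$ in Weyl form, the modes $a_k$ come from a choice of complex structure. We use two kinds.

* Widths $s_k>0$ define the complex structure $J_s$, with $a_k=(x_k/s_k+is_kp_k)/\sqrt2$.
* Suppose the Weyl operators $W(f,g)=e^{i(f\cdot x+g\cdot p)}$ extend strongly continuously to $L=\ell^2_{\mathbb R}\oplus\ell^2_{\mathbb R}$. A *bounded complex structure* is a bounded, symplectic, positive $J$ on $L$ with $J^2=-1$, as in [O]. Each orthonormal basis of the complex Hilbert space $(L,J)$ defines modes $a_k$.

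**Schrödinger representations.** These are the representations in which the $x_k$ generate a maximal abelian von Neumann algebra. Equivalently [Ar, HM], $\mathcal H=L^2(\mathbb R^{\mathbb N},\mu)$, where $\mu$ is quasi-invariant under finitely supported translations, $x_k$ acts by multiplication, and
$$(e^{ih\cdot p}\Psi)(x)=c_h(x)\Big(\frac{d\mu(x+h)}{d\mu(x)}\Big)^{1/2}\Psi(x+h)$$
with a unimodular cocycle $c$. If $c=1$ we call the representation *real*. Continuum fields that are continuous on Schwartz space are included by expanding in Hermite functions.

**Holomorphic representations.** Let $\gamma_n=\pi^{-n}e^{-|z|^2}d^{2n}z$, and let $\mathcal F_n\subset L^2(\gamma_n)$ be the Bargmann space of entire functions. The operators
$$D_0(u)f(z)=e^{u\cdot z-|u|^2/2}f(z-\bar u)$$
are unitary on both spaces.

Call a Borel function on $X$ *holomorphic* if it is entire in every finite set of variables. Call a σ-finite measure $m$ on $X$ a *Kähler measure* if for every $n$
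$$m=|g_n|^2\,\gamma_n(dz_{\le n})\otimes m_n(dz_{>n}),$$
where $m_n$ is a probability measure and $g_n$ is Borel, zero-free and entire in $z_{\le n}$. The conditional densities of $m$ are then $e^{-K}$, where $K=|z_{\le n}|^2-\log|g_n|^2$ is a Kähler potential of the flat symplectic form. This is the weight prescribed by geometric quantization.

Let $\mathcal O^2(m)\subset L^2(m)$ consist of the classes of **all** square-integrable holomorphic functions. Put
$$D_m(u)=g_n^{-1}D_0(u)g_n\qquad(u\in\mathbb C^n).$$
Section 4 checks that this is well defined and preserves $\mathcal O^2(m)$. Here $a_k^*$ is multiplication by $z_k$, and $a_k=\partial_k+\partial_k\log g_n$ for $k\le n$.

A *holomorphic realization* of $D$ is a Kähler measure $m$ together with a unitary
$$\mathcal B:\mathcal H\to\mathcal O^2(m),\qquad \mathcal BD(u)=D_m(u)\mathcal B .$$
It is *full* if there is no set of positive measure on which every $\mathcal B\Psi$ vanishes a.e.

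By the Stone–von Neumann theorem there are unitaries $B_n:\mathcal H\to\mathcal F_n\otimes\mathcal K_n$ taking $D(u)$ to $D_0(u)\otimes1$ for $u\in\mathbb C^n$. The remaining modes act on $\mathcal K_n$. Thus $B_n$ is the ordinary Segal–Bargmann transform in the first $n$ modes. Define
$$\delta_n(\Phi,\Psi)=\int\|B_n\Phi(z)\wedge B_n\Psi(z)\|\,d\gamma_n(z),$$
where $\|a\wedge b\|^2=\|a\|^2\|b\|^2-|\langle a,b\rangle|^2$.

**Theorem 1 (criterion and uniqueness).** For every representation, $\delta=\lim_n\delta_n$ exists. A holomorphic realization exists if and only if $\delta(\Phi,\Psi)=0$ for all $\Phi,\Psi$ in some total set. It can then be chosen full. Any two full realizations satisfy $\mathcal B'=h\mathcal B$ and $m=|h|^2m'$, with $h$ holomorphic and zero-free.

**Theorem 2 (arbitrary vacua).** For every Schrödinger representation there are numbers $s_k^0>0$ such that it has a holomorphic realization for every $J_s$ with $0<s_k\le s_k^0$.

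**Theorem 3 (prescribed complex structures).** A holomorphic realization exists in each of the following cases.

**(a)** The Fock representation of a bounded complex structure $J'$, for any bounded $J$. One can take $m$ Gaussian and $\mathcal B(P(a^*)\Psi_0)=P(z)$, where $\Psi_0$ is the vacuum and $P$ is any polynomial. The case $J=J'$ is Oeckl's isomorphism.

**(b)** Let $v$ be an even polynomial with $v''\ge\omega^2>0$, and let $\kappa\ge0$. Let $\mu$ be any weak limit point on $\mathbb R^{\mathbb Z}$, as $N\to\infty$, of the ground-state measures of
$$H_N=\sum_{k\in\mathbb Z/N}\Big(\tfrac12p_k^2+v(x_k)+\tfrac\kappa2(x_k-x_{k+1})^2\Big).$$
The real Schrödinger representation of $\mu$ has a holomorphic realization for every constant width $s_k=s$. If $\deg v\ge4$, this representation contains no Gaussian vector, so it is not a Fock representation.

**(c)** On $\mathbb Z^d$ consider $\sum_k(h_k+\phi_k)$. Here $h_k\ge0$ is self-adjoint on $L^2(\mathbb R)$, with a simple eigenvalue $0$ and gap at least $1$. The operator $\phi_k$ is bounded and self-adjoint and acts on the sites $k+\Lambda_0$, with $\Lambda_0$ finite. If $\sup_k\|\phi_k\|$ is below a positive constant depending only on $d$ and $\Lambda_0$, the GNS representation of the infinite-volume ground state has a holomorphic realization for every $J_s$.

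**Theorem 4 (sharpness).** There is an irreducible real Schrödinger representation, strongly continuous on $L$, that has no holomorphic realization for any bounded complex structure and any choice of orthonormal basis.

So Theorem 2 must allow unbounded complex structures.

## 3. Husimi measures

Put $\chi_u(z)=e^{2i\operatorname{Im}(u\cdot z)}$. For $f,g\in\mathcal F_n$ we have the anti-normal ordering identity
$$\int\chi_u\bar fg\,d\gamma_n=e^{-|u|^2/2}\langle f,D_0(u)g\rangle.\tag{1}$$
For exponentials it is a Gaussian integral, and it extends by continuity.

Hence the measures $\langle B_n\Phi,B_n\Psi\rangle\gamma_n$ are consistent. Kolmogorov's theorem and polarization give complex measures $\nu_{\Phi\Psi}$ on $X$, determined by
$$\int\chi_u\,d\nu_{\Phi\Psi}=e^{-|u|^2/2}\langle\Phi,D(u)\Psi\rangle .\tag{2}$$
Fix an orthonormal basis $(e_j)$ of $\mathcal H$. The probability measure $\nu=\sum2^{-j}\nu_{e_je_j}$ dominates every $\nu_{\Phi\Psi}$. Write $k_{\Phi\Psi}$ for the densities. For any finite family of vectors they form an a.e. positive semidefinite matrix.

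Let $k$ be the $2\times2$ matrix belonging to $\Phi,\Psi$. Since $\sqrt{\det}$ is homogeneous of degree one and bounded by the trace, martingale convergence and uniform integrability give
$$\delta_n(\Phi,\Psi)=\int\sqrt{\det\mathbb E_\nu[k\mid z_{\le n}]}\,d\nu\ \longrightarrow\ \int\sqrt{\det k}\,d\nu=\delta(\Phi,\Psi).\tag{3}$$
Each $\delta_n$ is a seminorm in either variable and is at most $\|\Phi\|\|\Psi\|$. So if $\delta$ vanishes on pairs from a total set, it vanishes identically.

A *factorization* is a linear isometry $b:\mathcal H\to L^2(X,\lambda)$, with $\lambda$ σ-finite, such that
$$\nu_{\Phi\Psi}=\overline{b\Phi}\,b\Psi\,\lambda .$$
It is *full* if $\sum_j|be_j|^2>0$ a.e.

**Lemma 5.** A factorization exists if and only if $\delta\equiv0$. There is then a full one with $\lambda=\nu$. Any two full factorizations satisfy $b'=hb$ and $\lambda=|h|^2\lambda'$ for a zero-free Borel function $h$.

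*Proof.* A factorization gives $\det k=0$ in (3). Conversely, suppose $\delta\equiv0$. Let $j=j(z)$ be the first index with $k_{e_je_j}(z)>0$, and set
$$b\Psi=k_{e_j\Psi}\big/\sqrt{k_{e_je_j}} .$$
The positive matrix belonging to $e_j,\Phi,\Psi$ has vanishing principal $2\times2$ minors, so it has rank one. Therefore $k_{\Phi\Psi}=\overline{b\Phi}\,b\Psi$.

For two full factorizations, both measures are equivalent to $\nu$. Taking $\Phi=e_{j(z)}$ in $\overline{b\Phi}\,b\Psi\,\lambda=\overline{b'\Phi}\,b'\Psi\,\lambda'$ gives the last claim. ∎

In particular, the condition $\delta\equiv0$ does not depend on the order of the modes, and it passes to the tensor product of two systems. It also does not depend on the origin of phase space: changing the origin multiplies $D(u)$ by some $\chi_u(w)$, which translates all $\nu_{\Phi\Psi}$ by $w$. The results therefore apply to affine phase spaces too.

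## 4. Proof of Theorem 1

### Preliminaries

Let $m$ be a Kähler measure and let $N\ge n$. Then $|g_N/g_n|$ depends a.e. only on $z_{>n}$. An entire function of constant modulus is constant, so the same holds for $g_N/g_n$. This also applies to two choices of $g_n$. Thus $D_m(u)$ is a well-defined unitary on $L^2(m)$.

Next, *a function that has, for every $n$, a Borel version $F_n$ entire in $z_{\le n}$ has a holomorphic version.* Indeed,
$$Y_n=\{z_{>n}:F_n(\cdot,z_{>n})=F_{n+1}(\cdot,z_{>n})\}$$
is Borel and conull. The set of $z$ with $z_{>n}\in Y_n$ for all large $n$ is conull and $V$-invariant. On each coset $z+\mathbb C^l$ in this set, the sequence $F_n$ is eventually constant. Take its limit on this set, and the value $1$ elsewhere. If all $F_n$ are zero-free, so is the result.

It follows that $D_m(u)$ preserves $\mathcal O^2(m)$. By (1) and Fubini,
$$\int\chi_u\bar FG\,dm=e^{-|u|^2/2}\langle F,D_m(u)G\rangle\qquad(F,G\in\mathcal O^2(m)).\tag{4}$$

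### Necessity

By (2) and (4), a holomorphic realization is a factorization. Hence $\delta\equiv0$.

### Sufficiency

**Step 1: holomorphy in finitely many variables.** Assume $\delta\equiv0$. Applying this to vectors $B_n^{-1}(1\otimes\varphi)$ shows that the representation on $\mathcal K_n$ also has $\delta\equiv0$. Choose full factorizations $b_n:\mathcal K_n\to L^2(m_n)$ with $m_n$ a probability measure, where $\mathcal K_0=\mathcal H$. Put
$$\lambda_n=\gamma_n\otimes m_n,\qquad T_n=(1\otimes b_n)B_n:\mathcal H\to L^2(\lambda_n).$$
Checking (2) on product vectors shows that $T_n$ is a full factorization. Each $T_n\Psi$ has a version entire in $z_{\le n}$. By Lemma 5 there are complex Borel functions $\rho_n$ with
$$T_{n+1}=e^{\rho_n}T_n,\qquad\lambda_n=|e^{\rho_n}|^2\lambda_{n+1}.$$
For $u\in\mathbb C^n$, both $T_n$ and $T_{n+1}$ take $D(u)$ to $D_0(u)$. By fullness, $e^{\rho_n}$ is a.e. invariant under each translation in $\mathbb C^n$. By Fubini we may take $\rho_n$ to depend only on $z_{>n}$.

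**Step 2: gluing.** We find Borel functions $f_n$, entire in $z_{\le n}$, such that
$$f_{n+1}-f_n=\rho_n\quad\text{a.e.}\tag{5}$$
This is a measurable Cousin problem. Runge approximation is used for related problems in [We, SSW].

First, every Borel function of $z_{>n}$ is a limit in $\nu$-probability of polynomials in $z_{n+1}$ whose coefficients are Borel functions of $z_{>n+1}$. By approximation with rectangles, it suffices to treat a function of $z_{n+1}$ alone. The law of $z_{n+1}$ is absolutely continuous. So, outside a set of small probability, the function is close to one that is constant on each of finitely many disjoint closed squares. Runge's theorem approximates the latter uniformly on those squares by polynomials.

Choose $R_n\ge n$ with $\nu(|z_{\le n}|>R_n)\le2^{-n}$, and put $P_0=0$. Suppose $P_n$ is a polynomial in $z_{\le n}$ with coefficients depending on $z_{>n}$. Approximate the finitely many coefficients of $P_n+\rho_n$ as above. This gives a polynomial $P_{n+1}$ in $z_{\le n+1}$ such that $\epsilon_n=P_{n+1}-P_n-\rho_n$ satisfies
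$$\sup_{w\in\mathbb C^n,\ |w|\le2R_n}|\epsilon_n(w,z_{>n})|\le2^{-n}\tag{6}$$
outside a set of probability at most $2^{-n}$.

Let $X_0$ be the set where $\sup_n(|z_{\le n}|-R_n)<\infty$ and (6) holds for all large $n$. It is $V$-invariant, and it is conull by Borel–Cantelli. Define
$$f_l=P_l+\sum_{n\ge l}\epsilon_n\ \text{ on }X_0,\qquad f_l=0\ \text{ elsewhere}.$$
Each term is a polynomial in $z_{\le l}$. By (6) and $R_n\to\infty$, the series converges locally uniformly on every coset $z+\mathbb C^l\subset X_0$. So $f_l$ is entire in $z_{\le l}$, and (5) holds on $X_0$.

**Step 3: the isomorphism.** Put $g_n=e^{f_n}$. By (5),
$$m=|g_n|^2\lambda_n,\qquad\mathcal B=g_n^{-1}T_n$$
do not depend on $n$. Thus $m$ is a Kähler measure, and $\mathcal B$ is a full isometric intertwiner into $\mathcal O^2(m)$.

Suppose $F\in\mathcal O^2(m)$ is orthogonal to the range of $\mathcal B$. That range is invariant under $D_m$. By (4), the measure $\bar F\,\mathcal B\Psi\,m$ has zero Fourier transform for every $\Psi$. Fullness gives $F=0$. The range is closed in $L^2(m)$, so $\mathcal B$ is onto.

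### Uniqueness

Lemma 5 provides $h$. As in Step 1, $g_n'h/g_n$ depends only on $z_{>n}$. So $h$ has a zero-free version entire in $z_{\le n}$ for every $n$, and hence a zero-free holomorphic version. ∎

## 5. Proofs of Theorems 2 and 3(a)

### Theorem 2

We use the Arthurs–Kelly idea [AK] of measuring position and momentum jointly with auxiliary oscillators. Let $\mathcal F$ be a Fock space with canonical pairs $(y_k,\eta_k)$ and with vacuum $\Omega$ annihilated by $c_k=(y_k+i\eta_k)/\sqrt2$. The $\eta_k$ generate a maximal abelian algebra on $\mathcal F$. So the $x_k$ and $\eta_k$ together generate one on $\mathcal H\otimes\mathcal F$.

The unitaries $U_k=\exp(is_k\,p_k\otimes y_k)$ commute. By strong continuity, choose $s_k^0>0$ such that
$$\|(U_k-1)(e_j\otimes\Omega)\|\le2^{-k}\qquad(j\le k,\ 0<s_k\le s_k^0).$$
Let $\Xi=e_j\otimes A\Omega$, where $A$ is a Weyl operator in finitely many auxiliary modes. Then $\sum_k\|(U_k-1)\Xi\|<\infty$, and such vectors are total. Hence $\prod_{k\le n}U_k$ and its adjoint converge strongly. The limit $U$ is unitary, and
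$$Ux_kU^*=x_k+s_ky_k,\qquad U\eta_kU^*=\eta_k-s_kp_k .$$
The commuting normal operators
$$Z_k=U\,\frac{x_k/s_k+i\eta_k}{\sqrt2}\,U^*=a_k^*+c_k$$
therefore generate a maximal abelian algebra. (Sums denote closures.) The spectral theorem identifies $\mathcal H\otimes\mathcal F$ with a scalar space $L^2(X,\lambda)$ on which $Z_k$ is multiplication by $z_k$. Moreover,
$$\chi_u(Z)=D(u)\otimes\exp\sum_k(u_kc_k-\bar u_kc_k^*),$$
and the second factor has vacuum expectation $e^{-|u|^2/2}$. By (2), $\Psi\mapsto\Psi\otimes\Omega$ is a factorization. Lemma 5 and Theorem 1 finish the proof. ∎

### Theorem 3(a)

The two sets of modes are related by a Bogoliubov transformation
$$a^*(f)=a'^*(Af)+a'(Cf),$$
where $A$ and $C$ are bounded and $A$ is invertible. The component of $a^*(f_1)\cdots a^*(f_r)\Psi_0$ with the highest particle number is $a'^*(Af_1)\cdots a'^*(Af_r)\Psi_0$. By induction on $r$, the vectors $P(a^*)\Psi_0$ are dense. For large $n$ we have $B_nP(a^*)\Psi_0=P\,B_n\Psi_0$, so $\delta$ vanishes on these vectors.

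Take a full realization and put $F=g_n\mathcal B\Psi_0$. By density and fullness, $F\ne0$ a.e. Since $A$ is onto, $a_k\Psi_0=a^*(f)\Psi_0$ for some $f\in\ell^2$ depending on $k$. Truncating $f$ and passing to the limit gives $\partial_kF=\ell_kF$ for $k\le n$, with $\ell_k$ affine in $z_{\le n}$. A nonzero entire solution of such a system has no zeros. Thus $F(\cdot,z_{>n})$ is zero-free for a.e. $z_{>n}$.

We may therefore divide $\mathcal B$ by $\mathcal B\Psi_0$. The new measure is $\nu_{\Psi_0\Psi_0}$, which is Gaussian by (2), and $P(a^*)\Psi_0$ is mapped to $P$.

If $J=J'$, this measure is the standard Gaussian, we can take $g_n=1$, and $\mathcal BD(u)\Psi_0=e^{u\cdot z-|u|^2/2}$. This is the correspondence of coherent states that defines the map in [O, Thm. 3.6]. ∎

## 6. Proof of Theorem 3(b)

### Stationary split states

**Proposition 6.** Index the modes by $\mathbb Z$. Suppose $\mathcal H=\mathcal H_-\otimes\mathcal H_+$, where the modes $k\le0$ act irreducibly on $\mathcal H_-$ and the modes $k>0$ act irreducibly on $\mathcal H_+$. If some unit vector defines a shift-invariant state, then $\delta\equiv0$.

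The martingale idea comes from the finite-dimensional purification theorem of Maassen and Kümmerer [MK]. That theorem fails in general in infinite dimensions [GV]. Here stationarity supplies the missing compactness.

*Proof.* By symmetry and the remark after Lemma 5, it suffices to treat $\mathcal H_+$. Let $\varrho$ be the reduced density matrix on $\mathcal H_+\cong\mathcal F_n\otimes\mathcal K_n$. After a shift, its partial trace on $\mathcal K_n$ defines the same state as $\varrho$. Irreducible representations with a common normal state are equivalent. So we identify $\mathcal K_n$ with $\mathcal H_+$, and the partial trace with $\varrho$.

Define Hilbert–Schmidt operators on $\mathcal H_+$ by $A_n(z)\Phi=(B_n\varrho^{1/2}\Phi)(z)$. Let $\mathbb P$ be the probability measure on $X$ with marginals $\|A_n\|_2^2\gamma_n$, and put
$$C_n=A_n/\|A_n\|_2,\qquad M_n=C_n^*C_n,\qquad Y_n=C_nC_n^* .$$
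Then $\mathbb EY_n=\varrho$. Also $M_n$ is a bounded martingale in the Hilbert–Schmidt class. It converges in $L^2$ to an operator $M$ with
$$\langle\Phi,M\Psi\rangle=d\nu_{\varrho^{1/2}\Phi,\,\varrho^{1/2}\Psi}/d\mathbb P .$$

Fix $u\in\mathbb C^l$ and let $\chi=\chi_u(z_{n+1},\dots,z_{n+l})$. By (1),
$$\mathbb E[\chi M_{n+l}\mid z_{\le n}]=e^{-|u|^2/2}C_n^*D(u)C_n .$$
Taking traces gives $\mathbb E[\chi\mid z_{\le n}]=e^{-|u|^2/2}\operatorname{tr}(Y_nD(u))$. For a density matrix $Y$, set
$$\Delta_u(Y)=\big\|Y^{1/2}\big(D(u)-\operatorname{tr}(YD(u))\big)Y^{1/2}\big\|_2 .$$
Since $\|C_n^*TC_n\|_2=\|Y_n^{1/2}TY_n^{1/2}\|_2$ for bounded $T$, we obtain
$$e^{-|u|^2/2}\,\mathbb E\Delta_u(Y_n)\le\mathbb E\|M_{n+l}-M_n\|_2\to0.\tag{7}$$

The laws of $Y_n$ are tight in trace norm. To see this, choose finite-rank projections $Q_j$ with $\operatorname{tr}\varrho(1-Q_j)\le4^{-j}$. The set of density matrices with $\operatorname{tr}Y(1-Q_j)\le2^{-j}$ for all $j\ge r$ is compact. By Markov's inequality it has probability at least $1-2^{1-r}$.

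Let $Y$ be a subsequential limit in law. Each $\Delta_u$ is bounded and continuous. By (7), almost surely $\Delta_u(Y)=0$ for all rational $u$. By irreducibility, these $D(u)$ span a σ-weakly dense subspace of the bounded operators. Hence
$$Y^{1/2}TY^{1/2}=\operatorname{tr}(YT)\,Y\quad\text{for all bounded }T.$$
Taking $T$ to be the projection onto an eigenvector with positive eigenvalue shows that $Y$ has rank one.

Along the subsequence, $\mathbb E\operatorname{tr}M_n^2=\mathbb E\operatorname{tr}Y_n^2\to1$. As $M\ge0$ and $\operatorname{tr}M\le1$, the operator $M$ has rank one almost surely. By (3), $\delta$ vanishes on the support $S$ of $\varrho$.

For $\Phi,\Psi\in B_n^{-1}(\mathcal F_n\otimes S)$, dominated convergence now gives
$$\delta_{n+l}(\Phi,\Psi)=\int\delta_l\big(B_n\Phi(z),B_n\Psi(z)\big)\,d\gamma_n\to0\qquad(l\to\infty).$$
This subspace contains $S$, because $S$ is also the support of the partial trace. So it contains $D(u)S$ for all $u\in\mathbb C^n$. As $n$ varies, these vectors form a total set. ∎

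### The anharmonic chain

Let $H=-\frac12\Delta+\mathcal V$ on $\mathbb R^N$, with $\mathcal V-\frac12\omega^2|x|^2$ convex. Let $\Psi>0$ be its normalized ground state and $E$ its energy. By Brascamp–Lieb [BL, Thm. 6.1], $e^{\omega|x|^2/2}\Psi$ is log-concave. The Bakry–Émery criterion [BE] gives, for the measure $\Psi^2dx$,
$$\operatorname{Var}f\le\frac1{2\omega}\mathbb E|\nabla f|^2,\qquad\operatorname{Ent}f^2\le\frac1\omega\mathbb E|\nabla f|^2.\tag{8}$$
Write $S(\cdot|\cdot)$ for relative entropy. The identity $\langle f\Psi,(H-E)f\Psi\rangle=\frac12\mathbb E|\nabla f|^2$ turns the second inequality into
$$S(\varphi^2|\Psi^2)\le\frac2\omega\langle\varphi,(H-E)\varphi\rangle\qquad(\varphi\ge0,\ \|\varphi\|=1).\tag{9}$$

These facts apply to $H_N$, also after deleting bonds or sites. All these ground states are even, so by (8) each moment of each $x_k$ is bounded uniformly. In particular, limit points $\mu$ exist. They are invariant under the shift $\theta$. Write $\Psi_N,E_N$ for the ground state and energy of $H_N$. Constants below do not depend on $N$.

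*Quasi-invariance.* Apply (9) to $\varphi=\Psi_N(\cdot-h)$, with $h$ finitely supported. The right side is $\frac2\omega\mathbb E[\mathcal V(x+h)-\mathcal V(x)]\le C_h$. Relative entropy is lower semicontinuous and is the supremum of its values on finite marginals. So the translate of $\mu$ by $h$ has finite entropy relative to $\mu$. Thus $\mu$ is quasi-invariant.

*Finite mutual information.* Write $H_N=H'+w$, where $w\ge0$ consists of the bonds $\{0,1\}$ and $\{\lfloor N/2\rfloor,\lfloor N/2\rfloor+1\}$. The ground state $\Psi'$ of $H'$ is a product over the two arcs, and
$$\langle\Psi_N,H'\Psi_N\rangle\le E_N\le E'+\langle\Psi',w\Psi'\rangle\le E'+C.$$
By (9), $S(\Psi_N^2|\Psi'^2)\le C'$. Mutual information is at most the entropy relative to any product measure. In the limit we get
$$S(\mu\,|\,\mu_-\otimes\mu_+)\le C',\tag{10}$$
where $\mu_-$ and $\mu_+$ are the marginals on $k\le0$ and $k>0$.

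*Trivial tails.* For a smooth cylinder function $f$ that is bounded and has bounded gradient, (8) gives
$$\operatorname{Var}_\mu\Big(\sum_jc_j\,f\circ\theta^j\Big)\le C_f\sum_jc_j^2 .$$
So $f\circ\theta^j-\mathbb Ef\to0$ weakly, and $\mu$ is mixing.

The entropy of a finite partition in the right tail σ-field is the limit of its mutual information with $x_{\le n}$. By (10) and stationarity, this is at most $C'$. So the right tail has an atom. The shift permutes the finitely many atoms of maximal mass, and a power of it fixes one of them. By mixing, that atom has mass one. The left tail is trivial for the same reason.

*Splitting.* For a quasi-invariant measure, a set that is a.e. invariant under all finitely supported translations agrees a.e. with a tail set, by Fubini. So $\mu_\pm$ are ergodic under these translations, and their real Schrödinger representations are irreducible. The product $\mu_-\otimes\mu_+$ is ergodic too.

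By (10), $\mu\ll\mu_-\otimes\mu_+$. Quasi-invariance and ergodicity make the two measures equivalent. Hence $L^2(\mu)\cong L^2(\mu_-)\otimes L^2(\mu_+)$ as representations. For constant widths, $1\in L^2(\mu)$ defines a shift-invariant state. Proposition 6 and Theorem 1 give the holomorphic realization.

*No Gaussian vector.* Let $\deg v\ge4$. A Gaussian vector would give a Gaussian measure $\mu'\ll\mu$. By mixing, the shifts of $\mu'$ converge weakly to $\mu$. Then $x_0$ would have a Gaussian density $\psi^2$ under $\mu$.

Deleting site $0$ and using a product trial state gives $H_N-E_N\ge v(x_0)-C$. Hence
$$\int(v-C)f^2\psi^2\,dx\le\tfrac12\int f'^2\psi^2\,dx\qquad(f\in C_c^\infty(\mathbb R)).$$
Take $f=\varphi(\cdot-t)/\psi$ with a fixed bump function $\varphi$. The left side grows at least like $t^4$, while the right side is $O(t^2)$. This is a contradiction. ∎

## 7. Proof of Theorem 3(c)

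We use the following results of Yarotsky [Y, Thms. 1–2 and Lemma 1]. Fix $\epsilon>0$. If $\sup_k\|\phi_k\|$ is small enough, the normalized ground state in each finite volume $\Lambda$ has the form
$$\Psi=c\prod_{\emptyset\ne I\subset\Lambda}(1+v_I)\,\Omega_\Lambda .$$
Here $\Omega_\Lambda$ is the unperturbed product state. The operators $v_I$ commute, $v_I$ acts on the sites in $I$, and $v_I^2=0$. They satisfy
$$\sup_k\sum_{I\ni k}\|v_I\|\,\epsilon^{-(d_I+1)}\le1,\tag{11}$$
where $d_I\ge|I|-1$ is the minimal length of a connected graph containing $I$. The expectations of all bounded local operators converge as $\Lambda\uparrow\mathbb Z^d$. We take $\epsilon=(3e^4)^{-1}$.

A sequence of density matrices that converges against all bounded operators converges in trace norm. So the limit state is locally normal, and its GNS space carries a representation in our sense.

Fix finite sets $K\subset G\subset\Lambda$ and contractions $A,A'$ acting on $K$. Let $B_G$ and $\delta_G$ be defined using the modes in $G$, and let $r$ be the sup-norm distance from $K$ to $G^c$. We prove
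$$\delta_G(A\Psi,A'\Psi)\le e^{3|K|-r}.\tag{12}$$
The left side depends only on the reduced density matrix on $G$, and it is trace-norm continuous by uniform integrability. So (12) passes to infinite volume. Letting $G\uparrow\mathbb Z^d$ then gives $\delta=0$ on a total set.

On the algebraic tensor square define the seminorm
$$q\Big(\sum_i\Phi_i\otimes\Phi_i'\Big)=\int\Big\|\sum_iB_G\Phi_i\wedge B_G\Phi_i'\Big\|\,d\gamma_{|G|}.$$
Thus $q(\Phi\otimes\Phi')=\delta_G(\Phi,\Phi')\le\|\Phi\|\|\Phi'\|$.

Put $t_I=v_I\otimes1+1\otimes v_I+v_I\otimes v_I$, and expand $\prod_I(1+t_I)$ over families of sets. In each family, let $\mathcal C$ consist of the members linked to $K$ by a chain of overlapping members. Put $S_{\mathcal C}=K\cup\bigcup\mathcal C$. Resumming the members disjoint from $S_{\mathcal C}$ gives
$$A\Psi\otimes A'\Psi=\sum_{\mathcal C}(A\otimes A')\prod_{I\in\mathcal C}t_I\;(\Psi_{\mathcal C}\otimes\Psi_{\mathcal C}),\qquad\Psi_{\mathcal C}=\prod_{I\cap S_{\mathcal C}\ne\emptyset}(1-v_I)\,\Psi .$$
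Here $\Psi_{\mathcal C}$ factorizes as $\Omega_{S_{\mathcal C}}\otimes\Psi'_{\mathcal C}$, and $\|\Psi_{\mathcal C}\|\le e^{|S_{\mathcal C}|}$ by (11).

If $S_{\mathcal C}\subset G$, the corresponding term is a sum of tensors $(\alpha\otimes\Psi'_{\mathcal C})\otimes(\alpha'\otimes\Psi'_{\mathcal C})$. The transforms of the two factors are parallel at every point, so $q$ vanishes on this term. Otherwise $\sum_{I\in\mathcal C}d_I\ge r$. Therefore
$$\delta_G(A\Psi,A'\Psi)\le e^{2|K|-r}\sum_{\mathcal C}\prod_{I\in\mathcal C}w_I,\qquad w_I=3\|v_I\|e^{2|I|+d_I}.$$

By (11), $\sum_{I\ni k}w_Ie^{|I|}\le1$. We finish with the standard tree bound for cluster expansions (compare [KP]). Let $Z_t(K)$ be the last sum restricted to families in which each member is linked to $K$ by a chain of at most $t$ members. Then $Z_0=1$, and inductively
$$Z_{t+1}(K)\le\prod_{I\cap K\ne\emptyset}\big(1+w_IZ_t(I)\big)\le\exp\sum_{I\cap K\ne\emptyset}w_Ie^{|I|}\le e^{|K|}.$$
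This proves (12). ∎

## 8. Proof of Theorem 4

We encode the one-dimensional cluster state of Briegel and Raussendorf [BR] in blocks of oscillators. The encoding is chosen so that every bounded complex structure reads the blocks in a basis that leaves one qubit undetermined.

### The blocks

Block $j\ge1$ has $d=\alpha^2$ coordinates, where $\alpha=2^{j+1}$. Fix smooth nonnegative functions $\varphi,\zeta,\beta$ as follows:

* $\varphi$ is even, supported in $[-1,1]$, and has $L^2$ norm one;
* $\zeta$ is even, nonzero, and supported in $2\le|x|\le3$;
* $\beta(t)>0$ exactly when $t>0$.

Define unit vectors $h^\pm\in L^2(\mathbb R)$ by normalizing the following functions.

* For odd $j$: $h^+\propto\varphi(x-2\alpha)+\varphi(x+2\alpha)$ and $h^-\propto\varphi(x-\alpha)+\varphi(x+\alpha)$.
* For even $j$: $h^\pm\propto\zeta(x)\beta(\pm\cos\alpha x)$.

The pairwise products of $\varphi,h^+,h^-$ vanish. Put
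$$e_j^\pm=d^{-1/2}\sum_{i=1}^dh^\pm(x_i)\prod_{l\ne i}\varphi(x_l).$$
These are nonnegative unit vectors, even in every coordinate, with $e_j^+e_j^-=0$. Since $\|xh^\pm\|$ and $\|ph^\pm\|$ are $O(\alpha)$ and $d=\alpha^2$,
$$\|x_ie_j^\pm\|+\|p_ie_j^\pm\|\le C\quad\text{uniformly in }i,j.\tag{13}$$

For odd $j$, let $\psi_j^\pm=e_j^\pm$ and let $w$ be the vector of positions of the block. For even $j$, let $\psi_j^\pm=(e_j^+\pm e_j^-)/\sqrt2$ and let $w$ be the vector of momenta. Put
$$R_j=1-2|\psi_j^-\rangle\langle\psi_j^-| .$$
Then $R_je_j^\pm=\pm e_j^\pm$ for odd $j$, and $R_je_j^\pm=e_j^\mp$ for even $j$.

**Claim.** In the state $\psi_j^\pm$, with probability $1-O(\alpha^{-\infty})$, the vector $w$ lies within sup-distance $\alpha/4$ of a point $\alpha n$ with $n\in\mathbb Z^d$ and $(-1)^{\sum n_i}=\pm1$.

For odd $j$ this holds with probability one. For even $j$, write $\beta(\cos t)=\sum c_le^{ilt}$, with rapidly decreasing $c_l$. Then $\beta(-\cos t)=\sum(-1)^lc_le^{ilt}$. Expanding $\beta^2$ in the same way shows that the two normalizing constants equal a common positive constant up to $O(\alpha^{-\infty})$.

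So, up to an $L^2$ error $O(\alpha^{-\infty})$, the Fourier transform of $h^++h^-$ is supported within $\alpha/4$ of the even multiples of $\alpha$. The same holds for $h^+-h^-$ with the odd multiples, and for $\varphi$ with $0$. Since $d$ is polynomial in $\alpha$, the claim follows.

### The vacuum

Let $\sigma_0,\sigma_1,\dots$ be independent uniform signs, and put
$$\tau_{2k-1}=\sigma_{k-1}\sigma_k,\qquad\tau_{2k}=\sigma_k\qquad(k\ge1).$$
Given $\sigma$, sample the blocks independently with densities $(e_j^{\tau_j})^2$. Call the resulting law $\mu_0$. It has trivial tail by Kolmogorov's zero-one law.

Let $\Gamma_N$ be the standard Gaussian on the first $N$ blocks. A superscript $>N$ denotes the marginal on the later blocks. Define
$$\mu=\sum_{N\ge1}2^{-N}\,\Gamma_N\otimes\mu_0^{>N}.$$
Each summand dominates $\mu_0$ and is absolutely continuous with respect to the next summand. So $\mu$ is quasi-invariant. It agrees with $\mu_0$ on tail sets, so its real Schrödinger representation is irreducible.

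The representation space factorizes as the Lebesgue $L^2$ space of the first $2n$ blocks tensored with $L^2(\mu^{>2n})$. Let $\eta_n^a\in L^2(\mu^{>2n})$ be the square root of the density of the $\mu_0$-law of the later blocks, given $\sigma_n=a$. The vectors $\eta_n^\pm$ are orthonormal, because $\sigma_n=\tau_{2n+1}\tau_{2n+2}$. Since $e_j^+e_j^-=0$, for $n>r$ we have
$$\eta_r^a=2^{-(n-r)/2}\sum_{\sigma_{r+1},\dots,\sigma_n}\Big(\bigotimes_{j=2r+1}^{2n}e_j^{\tau_j}\Big)\otimes\eta_n^{\sigma_n},\qquad\sigma_r=a.\tag{14}$$

By evenness, the vectors $x_i\eta_0^+$ are mutually orthogonal, and so are the $p_i\eta_0^+$. With (13) this gives
$$\|(f\cdot x+g\cdot p)\eta_0^+\|\le C'(|f|+|g|).$$
The vector $\eta_0^+$ is cyclic. By the Weyl relations, $W$ therefore extends strongly continuously to $L$.

### The obstruction

Fix a bounded $J$ and an orthonormal basis. Then $W(\xi)=D(u(\xi))$ for a bounded real-linear isomorphism $u:L\to\ell^2$. By (2) and strong continuity, the series
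$$\ell_\xi=2\operatorname{Im}\sum_ku_k(\xi)z_k$$
converges in $\nu$-probability. The map $\xi\mapsto\ell_\xi$ is linear and continuous in probability, and
$$\int e^{i\ell_\xi}\,d\nu_{\Phi\Psi}=e^{-|u(\xi)|^2/2}\langle\Phi,W(\xi)\Psi\rangle.\tag{15}$$
Let $\mathcal G_n$ be generated by the $\ell_\xi$ with $\xi$ supported in the first $2n$ blocks. Modulo null sets, these σ-fields increase to the whole Borel σ-field.

Consider a unit vector $\Phi=\psi_j^\pm\otimes\Phi'$ and the variables $\ell_\xi$ corresponding to the components of $w$. By (15), their law under $\nu_{\Phi\Phi}$ is the law of $w$ convolved with a centred Gaussian whose coordinate variances are at most a constant $C_J$. Round to $\alpha\mathbb Z^d$ and take the parity. By the Claim, this recovers the sign $\pm$ with error probability at most
$$\epsilon_j=O(\alpha^{-\infty})+2d\,e^{-\alpha^2/(32C_J)}.$$
Choose $r$ with $\sum_{j>2r}\sqrt{\epsilon_j}\le1/40$.

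Let $\mathcal E$ be the space of vectors that lie in $\operatorname{span}(e_j^\pm)\otimes(\text{other blocks})$ for every $j>2r$. It is invariant under these $R_j$. Decompose $\Phi,\Psi\in\mathcal E$ into eigenvectors $\Phi^\pm,\Psi^\pm$ of $R_j$. Cauchy–Schwarz on each of the two parity events gives, in total variation norm,
$$\|\nu_{\Phi^\pm\Psi^\mp}\|\le2\sqrt{\epsilon_j}\,\|\Phi^\pm\|\|\Psi^\mp\|.$$
Hence
$$\|\nu_{R_j\Phi,R_j\Psi}-\nu_{\Phi\Psi}\|=2\|\nu_{\Phi^+\Psi^-}+\nu_{\Phi^-\Psi^+}\|\le4\sqrt{\epsilon_j}\,\|\Phi\|\|\Psi\|.\tag{16}$$

Fix a unit vector $\psi$ for the first $2r$ blocks. Put $\Phi_a=\psi\otimes\eta_r^a\in\mathcal E$ and $\nu_{ab}=\nu_{\Phi_a\Phi_b}$. Let $\tilde\nu_{ab}$ be the average of $\nu_{R\Phi_a,R\Phi_b}$ over $R$ in the group generated by $R_{2r+1},\dots,R_{2n}$. By (16),
$$\|\tilde\nu_{ab}-\nu_{ab}\|\le1/10 .$$

Let $\xi$ be supported in the first $2n$ blocks, and let $O$ be the group average of $RW(\xi)R$. It acts on those blocks and commutes with $R_{2r+1},\dots,R_{2n}$. Expand $\langle\Phi_a,O\Phi_b\rangle$ using (14). A pair of sign sequences can contribute only if they have the same $\sigma_n$ and the same odd labels $\tau_j$. This forces the two sequences to coincide. Thus
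$$\langle\Phi_+,O\Phi_-\rangle=0.$$
Reversing all signs fixes the odd labels and reverses the even ones. On the first $2n$ blocks this is implemented by the product of the even $R_j$ in the group. Thus
$$\langle\Phi_+,O\Phi_+\rangle=\langle\Phi_-,O\Phi_-\rangle.$$

By (15), on $\mathcal G_n$ we have $\tilde\nu_{+-}=0$ and $\tilde\nu_{++}=\tilde\nu_{--}$. Letting $n\to\infty$ gives
$$\|\nu_{+-}\|\le\tfrac1{10},\qquad\|\nu_{++}-\nu_{--}\|\le\tfrac15 .$$
If $\delta(\Phi_+,\Phi_-)$ were zero, (3) would give
$$\|\nu_{+-}\|=\int\sqrt{k_{++}k_{--}}\,d\nu\ge\int\min(k_{++},k_{--})\,d\nu\ge\tfrac9{10},$$
a contradiction. By Theorem 1 there is no holomorphic realization. ∎

**A remaining question.** Theorem 2 applies to interacting continuum theories given by a quasi-invariant time-zero measure, but its complex structure need not be translation invariant. I have proved translation-invariant results for interacting systems only on lattices.
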